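\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\begin{document}
\large
\begin{center}
{\bf Monte Carlo simulation of multi-photon events\\
in elastic lepton--proton scattering\\
without an infrared cutoff or negative weights}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\normalsize
\begin{abstract}
We give an algorithm for simulating radiation from the lepton in elastic lepton--proton scattering that needs no parameter separating soft from hard photons. The lepton mass is kept and the form factors are arbitrary. With unit weights the algorithm is exact at first order in $\alpha$, sums soft photons and leading collinear logarithms, and has a proved lower bound on its acceptance. With non-negative weights the same events are exact through second order. The results are analytical; no program has been run.
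\end{abstract}

\section{Introduction}

An elastic cross section can be extracted from data only after photon emission has been folded with the detector acceptance, which is done by event simulation. The generator ELRADGEN of Afanasev, Akushevich, Ilyichev and Niczyporuk \cite{ELR} simulates one photon emitted by the lepton. It divides the cross section at an inelasticity $v_{min}$ and gives elastic kinematics to all events below it. A division of this kind remains in the polarized version \cite{ELR2}, in ESEPP \cite{ESEPP}, which keeps the lepton mass and adds radiation by the proton, and in the second-order program of Ref.~\cite{BS}. The dividing parameter cannot be sent to zero. In Table~1 of Ref.~\cite{ELR2} the non-radiative part is $0.31$ in Born units at $v_{min}=10^{-4}$~GeV$^2$ and loses $0.16$ per decade, so it turns negative near $10^{-6}$~GeV$^2$.

The most complete fixed-order predictions, those of McMule \cite{McMule}, reach second order by subtraction. This removes the cutoff but produces negative weights. They can be reduced by resampling nearby events \cite{Ulrich}, and are still reported as a major difficulty for its generator mode \cite{Kollatzsch}. Generators based on the exponentiation of Yennie, Frautschi and Suura (YFS) \cite{YFS,KKMC,PK} reweight photons generated above an infrared cutoff. Within that approach Price \cite{Price} has recently combined second-order, soft and leading collinear corrections for initial-state radiation in annihilation. For other approaches, see Refs.~\cite{Weissbach,APW}.

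Here we remove both the cutoff and the negative weights. As in Ref.~\cite{ELR}, one photon is exchanged and only the lepton radiates:
\begin{equation}
l(k_1)+p(p_1)\longrightarrow l(k_2)+p(p_2)+\gamma(\kappa_1)+\dots+\gamma(\kappa_j).
\end{equation}
The lepton and proton masses are $m$ and $M$. With $q=p_1-p_2$ we define
\begin{equation}
S=2k_1p_1,\quad t=-q^2,\quad Q^2=-(k_1-k_2)^2,\quad b=(k_1+q)^2-m^2,
\end{equation}
and $\lambda_S=S^2-4m^2M^2$, $\tau=t/4M^2$. We fix the proton variable $t$, as in Ref.~\cite{AAIM}, in the range $0<t<\lambda_S/(S+m^2+M^2)$. The symbol $\sigma[f]$ denotes $d\sigma/dt$ weighted with an observable $f$. One event is built as follows.
\begin{itemize}
\item Starting from elastic kinematics, $N$ photons are added in order of decreasing momentum fraction. The number $N$ is arbitrary, and the fractions have no lower limit.
\item After each emission the recoil is distributed so that $t$ and all masses are unchanged.
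\item The proton momenta are attached, and the event is accepted or discarded in one step. At second order it is given a weight instead.
\end{itemize}

Orders in $\alpha$ are counted relative to the Born term. ``Exact through order $\alpha^k$'' means that the difference from the QED result of that order is $o(\alpha^k)$ at fixed $S$, $t$, $m$, for the infrared-safe observables specified in Section~3. We prove five properties.
\begin{itemize}
\item[(A)] For every $N\ge1$ the accepted events have unit weight and are exact through order $\alpha$. At given $t$, only elementary functions are evaluated, with no integration or search for a maximal weight.
\item[(B)] Whatever the harder photons are, the soft ones follow the YFS Poisson law for the actual lepton momenta.
\item[(C)] As $N\to\infty$, the photonic leading logarithms of the lepton mass are reproduced to all orders.
\item[(D)] The acceptance obeys the explicit bound (\ref{eff}). For electrons at $S=7.5$~GeV$^2$ and $t=3$~GeV$^2$ it exceeds $0.24$ for any form factors.
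\item[(E)] For $N\ge2$ and nonzero form factors, the non-negative weight (\ref{Wplus}) makes the events exact through order $\alpha^2$, without counter-events or resampling.
\end{itemize}
To our knowledge no earlier generator for this process combines (A)--(C), or has (D) or (E).

Several ideas are borrowed. Multi-photon generation at fixed momentum transfer goes back to Ref.~\cite{BHLUMI}. Generating the hardest emission first and correcting by multiplication underlie the positive first-order schemes of Refs.~\cite{Nason,Krk,ESME} and the second-order matching of Refs.~\cite{Sector,PanScales}. The cancellation (\ref{sumrule}) is a sum rule of a type long known in high-energy QED \cite{BKFK}. Our contribution is the recoil rule, the two weights, and the proofs of (A)--(E).

\section{Real and virtual contributions}

Let $n$ be a null vector with $nq=0$ and $nk_1=1$. We write any vector as $p=(p^+,p^-,{\bf p})$, where $p^+=np$ and $p^2=p^+p^--{\bf p}^2$, and take
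\begin{equation}
k_1=(1,m^2,{\bf 0}),\qquad q=(0,t+b,{\bf q}),\qquad {\bf q}^2=t .
\end{equation}
The photon momenta are then independent variables. The final lepton has $z\equiv k_2^+=1-\sum\kappa_i^+>0$ and ${\bf k}_2={\bf q}-\sum\boldsymbol\kappa_i$, and its mass-shell condition fixes $b$. Such a configuration of $j$ photons is denoted by $X_j$.

An orthonormal basis of the space orthogonal to $q$ consists of
\begin{equation}
\eps_0=\sqrt{\frac{4t}{\lambda_b}}\Bigl(k_1+\frac{t+b}{2t}\,q\Bigr),\qquad
\eps_1=\sqrt{\frac{\lambda_b}{4t}}\;n-\eps_0,
\label{triad}
\end{equation}
and a third vector $\eps_2$ of fixed orientation. Here $\lambda_b=(t+b)^2+4m^2t$. Rotate $\eps_1,\eps_2$ by an angle $\psi$, boost with rapidity $\chi\ge0$ along the rotated $\eps_1$, and call the resulting basis $\eps'_i$. The proton momenta are
\begin{equation}
p_{1,2}=M\sqrt{1+\tau}\,\eps_0'\pm\frac q2,\qquad
\tanh^2\chi=h(b)=1-\frac{(1+1/\tau)\lambda_b}{(2S-t-b)^2},
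\label{protons}
\end{equation}
where $\chi$ is fixed by $2k_1p_1=S$. This is possible for
\begin{equation}
0\le b\le b_{max}=\frac{\sqrt{\lambda_S\,t(t+4M^2)}-St}{2M^2}-t .
\end{equation}
We set $f=0$ for $b>b_{max}$. The event is brought to the Lab system and rotated about the beam by an angle $\phi$.

The flux factor is $1/(2\sqrt{\lambda_S})$, and $d^3p_2/2p_2^0=dt\,db\,d\phi/(4\sqrt{\lambda_S})$. Integrating $\delta(k_2^2-m^2)$ over $b$ gives $1/z$. Hence
\begin{equation}
\sigma[f]=\frac{\pi\alpha^2}{\lambda_St^2}\sum_j\frac1{j!}\int d\Phi_j\,\langle U_jf\rangle,
\qquad d\Phi_j=\frac1z\prod_{i=1}^j\frac{d^3\kappa_i}{16\pi^3\kappa_i^0},
\label{master}
\end{equation}
where $\langle\dots\rangle$ is the average over $\psi$ and $\phi$, and $U_j={\cal H}[L_j]$ with
\begin{equation}
{\cal H}[L]=4M^2\bigl[A_EL(\eps_0')+A_ML(\eps_1')+A_ML(\eps_2')\bigr].
\end{equation}
Here $A_E=G_E^2(t)$ and $A_M=\tau G_M^2(t)$, with vacuum polarization absorbed into the form factors. The quadratic form $L_j(\eps)$ is the squared lepton current contracted with $\eps$, averaged over the initial spin and summed over the final ones.

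At tree level $L_0=B$ and $L_1=4\pi\alpha R$, both non-negative. For one photon $k$ put $a=2kk_1$, note that $b=2kk_2$, and let $x_i=2\eps k_i$. Then $B(\eps)=x_1^2-t\eps^2$, and the Bethe--Heitler tensor takes the form
\begin{align}
R(\eps)={}&\frac2{ab}\Bigl\{t(x_1^2+x_2^2)-\eps^2\bigl[(t+b)^2+(t-a)^2\bigr]\Bigr\}\nonumber\\
&-4m^2\Bigl\{\Bigl(\frac{x_2}a-\frac{x_1}b\Bigr)^2-\eps^2t\,\delta^2\Bigr\},\qquad \delta=\frac1a-\frac1b .
\label{R}
\end{align}
To check this, write the two graphs as
\[
\bar u_2\Bigl[\Bigl(\frac{2k_2^\mu}b-\frac{2k_1^\mu}a\Bigr)\hat\eps
+\Bigl(\frac{\gamma^\mu\hat k\hat\eps}b+\frac{\hat\eps\hat k\gamma^\mu}a\Bigr)\Bigr]u_1 .
\]
With $x=x_1-x_2$, the square of the first term, the interference, and the square of the second term are, respectively,
\begin{gather*}
4(x_1x_2-\eps^2Q^2)\Bigl(\frac{Q^2}{ab}-m^2\delta^2\Bigr),\\
\frac{2(Q^2+2m^2)x^2}{ab}-4m^2x\Bigl(\frac{x_1}{b^2}-\frac{x_2}{a^2}\Bigr)
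+2(x_1+x_2)\Bigl(\frac{x_2}b-\frac{x_1}a\Bigr)\\
\hspace{7cm}+4\eps^2\delta\bigl[Q^2-m^2(b-a)\delta\bigr],\\
\frac{2(x_1x-\eps^2a)}b+\frac{2(x_2x-\eps^2b)}a-\frac{4m^2x^2}{ab}.
\end{gather*}
Their sum is (\ref{R}), since $Q^2=t+b-a$.

We now define an emission rate for an arbitrary configuration, with $Q^2=4m^2\sinh^2Y$ and with $k_2$ taken before the emission. Write the new photon as $k=k^+\ell$, where $\ell=(1,{\bf r}^2,{\bf r})$, and put $d_i=2\ell k_i$ and $y=\frac12\ln(d_2/d_1)$. In the rest frame of $k_1+k_2$, let $\vartheta,\phi_k$ be the angles of $\ell$ about the direction of $k_1$. Then $\tanh y=\tanh Y\cos\vartheta$ and $d^2r=(\ell^0)^2d\Omega$, so that
\begin{equation}
|y|\le Y,\qquad \frac{Q^2\,d^2r}{d_1d_2}=\tanh Y\,dy\,d\phi_k .
\label{angles}
\end{equation}
For a momentum fraction $0<\xi<1$ the rate is
\begin{equation}
d\nu=\gamma\,\rho(\xi,y)\,\frac{d\xi}\xi\,\frac{dy}{2Y}\,\frac{d\phi_k}{2\pi},
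\label{rate}
\end{equation}
where
\begin{equation}
\gamma(Q^2)=\frac{4\alpha}\pi Y\tanh Y,\qquad
\rho=(1-\xi)\Bigl(1-\frac{\sinh^2y}{\sinh^2Y}\Bigr)+\frac{\xi^2}2 .
\end{equation}
Clearly $0<\rho\le1$. Since $|\sinh y|/\sinh Y\le|y|/Y$, the mean of $\rho$ over $y$ is at least $\frac23(1-\xi)+\frac12\xi^2\ge\frac49$. If $k^+$ is proportional to $\xi$, then
\begin{equation}
d\nu=\frac{{\cal S}\,d^3k}{16\pi^3k^0(1-\xi)},\qquad
{\cal S}=\frac{4\pi\alpha(1-\xi)Q^2\rho}{(kk_1)(kk_2)} .
\label{S}
\end{equation}
Setting $\xi=0$ in ${\cal S}$ gives the eikonal factor ${\cal E}=-4\pi\alpha(k_1/kk_1-k_2/kk_2)^2$. The rate integrated over fractions above $\xi$ is
\begin{equation}
\nu(\xi)=\beta\Bigl(\ln\frac1\xi-1+\xi\Bigr)+\frac\gamma4(1-\xi^2),\qquad
\beta=\frac{2\alpha}\pi(2Y\coth2Y-1).
\end{equation}

For emission from the elastic configuration with $k^+=\xi$, we have $a=\xi d_1$ and $b=\xi d_2/(1-\xi)$. Taking $\eps=n$ in (\ref{R}) gives $x_1=2$, $x_2=2(1-\xi)$ and $R(n)=16t\rho/ab$. Therefore, for the first photon,
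\begin{equation}
d\nu=\pi\alpha R(n)\,d\Phi_1 .
\label{first}
\end{equation}

To compare with the loop correction, give the photon a mass $\mu$, which matters only in the eikonal term. Introduce a Feynman parameter $u$, put $\Delta=m^2+Q^2u(1-u)$, and use $\int d^2r\,(2\ell p)^{-2}=\pi/[p^2+(\mu p^+/k^+)^2]$. The eikonal integral over $k^+<1$ is
\begin{equation}
\delta_S=\frac\alpha{2\pi}\biggl[\int_0^1du\,\frac{Q^2+2m^2}\Delta\ln\frac{\Delta}{\mu^2(u+z-uz)^2}-\ln\frac{m^4}{\mu^4z^2}\biggr].
\end{equation}
The total rate for the elastic configuration ($z=1$, $Q^2=t$) is thus $I_0=\delta_S+\gamma/4-\beta$. After one integration, the standard one-loop lepton form factors \cite{PS} read
\begin{gather*}
2(F_1-1)=-\delta_S+\beta-\frac\alpha\pi\int_0^1du\Bigl[\frac12\ln\frac\Delta{m^2}+\frac{tu(1-u)}\Delta\Bigr],\\
F_2=\frac\alpha{2\pi}\int_0^1\frac{m^2du}\Delta .
\end{gather*}
Integration by parts gives $\int du\ln(\Delta/m^2)=\int du\,t(1-2u)^2/2\Delta$. Also $\gamma=(\alpha/\pi)\int t\,du/\Delta$. Hence, for any lepton mass,
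\begin{equation}
2(F_1-1)=-I_0,\qquad F_2=\gamma(t)\,m^2/2t .
\label{sumrule}
\end{equation}

For $\eps=\sum c_i\eps_i$ the Born form is $B=4m^2c_0^2+t(c_1^2+c_2^2)$. Loops multiply $c_0$ by $F_1-tF_2/4m^2$ and $c_{1,2}$ by $F_1+F_2$. To first order, the whole vertex correction is therefore a factor $1-I_0$ together with the rescaling
\begin{equation}
c_0\to g_Ec_0,\quad c_{1,2}\to g_Mc_{1,2},\qquad
g_E=e^{-\gamma(t)/8}\le1\le g_M=1+F_2 .
\label{g}
\end{equation}

\section{Simulation of events with unit weight}

Start from $X_0$ with $\xi=1$, and perform the following two steps $N$ times.
\begin{enumerate}
\item Replace $\xi$ by $\xi\zeta^{1/\gamma}$, with $\zeta$ uniform on $(0,1)$ and $\gamma$ taken at the current $Q^2$. Draw $y$ and $\phi_k$ uniformly. Keep this trial with probability $\rho(\xi,y)$; otherwise repeat the step from the new $\xi$.
\item Form a recoil system of total momentum $J$. It contains the final lepton and, independently, each earlier photon $\kappa$ with probability
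\begin{equation}
P(\ell,\kappa)=\frac{(\ell k_2)(\kappa k_1)}{(\ell k_2)(\kappa k_1)+(\ell k_1)(\kappa k_2)} .
\label{P}
\end{equation}
Add the photon $k=\xi J^+\ell$. Change each member $p$ of $J$, keeping it on shell, by the Lorentz transformation
\[
p^+\to(1-\xi)p^+,\qquad {\bf p}\to{\bf p}-(p^+/J^+)\,{\bf k}.
\]
\end{enumerate}
Step~1 is the usual veto algorithm for the rate (\ref{rate}), and it needs at most $9/4$ trials on average. Step~2 conserves the plus and transverse components, and hence $t$. Summing the minus components shows that
\begin{equation}
b\to b+\frac\xi{1-\xi}\,2\ell J .
\label{db}
\end{equation}
So $b$ only grows, and the attempt is discarded as soon as $b>b_{max}$.

To attach the protons, evaluate $R$ on the configuration $X_1$ reached after the first photon, and let $\tilde\eps_i$ be the basis (\ref{triad}) of $X_1$. In the basis $\eps_i$ of the final configuration define
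\begin{equation}
{\cal L}\Bigl(\sum c_i\eps_i\Bigr)=
\frac{R(g_Ec_0\tilde\eps_0+g_Mc_1\tilde\eps_1+g_Mc_2\tilde\eps_2)}{R_\Sigma},
\qquad w(\psi)=\frac{\lambda_b}t\,{\cal H}[{\cal L}],
\label{w}
\end{equation}
where $R_\Sigma=R(\tilde\eps_0)+\frac12R(\tilde\eps_1)+\frac12R(\tilde\eps_2)>0$. The function $w$ is a non-negative trigonometric polynomial of degree two in $\psi$. With $A=A_E+A_M$ and $r_L=R(\tilde\eps_0)/R_\Sigma\in[0,1]$, its mean is
\begin{align}
\bar w=\frac{(2S-t-b)^2}{1+\tau}\Bigl\{&g_E^2r_L\bigl[hA+(1-h)A_E\bigr]\nonumber\\
&+g_M^2(1-r_L)\bigl[hA+2(1-h)A_M\bigr]\Bigr\}.
\label{wbar}
\end{align}
Consequently
\begin{equation}
\bar w\le w_{max}=g_M^2\,\frac{(2S-t)^2}{1+\tau}\max(A,2A_M).
\end{equation}

The mean of $w$ over the three angles $\psi_i=\psi_0+2\pi i/3$ equals $\bar w$ for every $\psi_0$. We may therefore draw $\psi_0$ and $\phi$ uniformly, select $\psi_i$ with probability $w(\psi_i)/3w_{max}$, and discard the attempt if none is selected. The accepted events have equal weights and represent
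\begin{equation}
\sigma_N[f]=\frac{\pi\alpha^2}{\lambda_St^2}\,\E\langle wf\rangle,
\end{equation}
where $\E$ is the expectation over steps 1 and 2. If $t$ is not fixed, it is drawn for each attempt with density proportional to $w_{max}/t^2$. A selection $Q^2\ge Q^2_{min}>0$ needs only values of $t$ bounded away from zero, because $t=0$ forces $k_2=k_1$.

\medskip
We now turn to the proofs. Below, $s$ is a positive exponent and $C$ a constant, and both may change from line to line. An observable $f$ is assumed bounded, symmetric in the photons, unchanged by adding a photon of zero momentum, and H\"older continuous except for jumps at cuts. The cuts must have measure zero and stay away from the elastic configuration, and the one-photon events within a distance $x$ of a cut must have measure $O(x^s)$. The boundary $b=b_{max}$ is such a cut.

At fixed $m$ the region $b\le b_{max}$ is compact, and $z\ge m^2/(m^2+t+b_{max})$ on it. Moreover $Q^2=t+b-\sum2\kappa_ik_1\le t+b$. Also $Q^2$ is bounded away from zero, since $Q^2=0$ would make the spacelike vector $q$ a sum of photon momenta. By (\ref{angles}), the density of ${\bf r}$ at given $\xi$ is then at most $C({\bf r}^2+m^2)^{-2}$. We measure the size of a photon by $\omega=kk_1/m=k^+({\bf r}^2+m^2)/2m$. Excluding ${\bf r}^2>m^2\xi^{-1/2}$ gives the following {\it recoil estimate}.
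\begin{quote}
If a photon has fraction $\xi$, then, except with probability $O(\xi^{1/2})$, it and all later photons have $\omega=O(\xi^{1/2})$ and shift the other momenta by $O(\xi^{1/2})$. The constants do not depend on $\alpha$.
\end{quote}

\medskip
{\it First order (A).} Let $T_j$ be the value of $\langle wf\rangle$ on $X_j$, where $T_0$ is defined with $B$ in place of $R$. The first photon has the distribution $e^{-\nu(\xi)}d\nu$, so
\begin{equation}
\E T_N=T_0+\int d\nu\,e^{-\nu(\xi)}\,\E(T_N-T_0\,|\,X_1).
\label{ET}
\end{equation}
By (\ref{R}), $abR/4t=\rho(0,y)B+O(\omega)$, and $\rho(0,y)\ge\xi^{1/4}$ except with probability $O(\xi^{1/4})$. Together with the recoil estimate, this shows that $|T_N-T_0|$ has mean $O(\xi^s)$ at given $\xi$, which is integrable against $d\xi/\xi$. At given $X_1$ the later fractions tend to zero in probability as $\alpha\to0$. Dominated convergence now gives
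\begin{equation}
\E T_N=T_0+\int d\nu\,(T_1-T_0)+o(\alpha).
\label{NLO}
\end{equation}

With the regulator $\mu$ restored, the right side is $(1-I_0)T_0+\int d\nu\,T_1$. By (\ref{sumrule}) and (\ref{g}), the first term is the Born and one-loop part of (\ref{master}). In the second term we may set $g_E=g_M=1$. Rotating $X_1$ in the $(\eps_1,\eps_2)$ plane leaves $d\Phi_1$ and $T_1$ unchanged, and by (\ref{triad}) the average of $R(n)$ over this rotation is $4tR_\Sigma/\lambda_b$. Equations (\ref{first}) and (\ref{w}) then give
\[
\int d\nu\,T_1=\int d\Phi_1\,\langle4\pi\alpha{\cal H}[R]f\rangle ,
\]
which is the exact one-photon term. This proves (A).

Polarization requires no further rejection. Evaluate (\ref{w}) with the spin-dependent Hermitian lepton and proton tensors, keeping the unpolarized $R_\Sigma$. Reversing the beam and target spins gives four non-negative numbers with sum $4w$, and the two signs are assigned to an accepted event in proportion to them. The proof is unchanged, because the soft limit holds for each spin amplitude.

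\medskip
{\it Soft photons (B).} Fix any $X_j$ with $b<b_{max}$, and let the remaining fractions tend to zero. By the recoil estimate, $k_2$ and $w$ tend in probability to their values on $X_j$. The rate (\ref{S}) tends to ${\cal E}\,d^3k/16\pi^3k^0$, whatever $J^+$ is, and no longer depends on the preceding soft emissions. The remaining photons are therefore successive points of a Poisson process with this intensity, which is the YFS law.

\medskip
{\it Leading logarithms (C).} Let $m\to0$ and $\alpha\to0$ at fixed $\eta=(\alpha/2\pi)\ln(t/m^2)$. We claim that, for bounded continuous $f(k_2,p_2)$,
\begin{equation}
\lim_{N\to\infty}\lim_{m\to0}\sigma_N[f]=\int dz_1dz_2\,D(z_1)D(z_2)\,\sigma_0(z_1S,t)\,\langle f\rangle .
\label{LL}
\end{equation}
Here $\sigma_0$ is the Born $d\sigma/dt$, taken as zero below threshold, and $k_2=z_2(z_1k_1+q)$. The function $D$ is the photonic structure function \cite{KF}, defined by its moments
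\begin{equation}
\int_0^1dz\,z^\lambda D(z)=\exp\Bigl[\eta\int_0^1dz\,(z^\lambda-1)\frac{1+z^2}{1-z}\Bigr].
\label{D}
\end{equation}

We use induction on the emissions. As long as $Q^2$ has a positive limit, $\gamma\to4\eta$. Since $y/Y$ is uniform for a trial, both $|y|$ and $Y-|y|$ tend to infinity in probability. Thus $\rho\to\frac12[1+(1-\xi)^2]$, and $\ell$ becomes parallel to $k_1$ for $y>0$ and to $k_2$ for $y<0$. The two kinds of photons form independent Poisson processes of intensity $\eta[1+(1-\xi)^2]d\xi/\xi$.

Call the final lepton, together with the photons parallel to it, the jet. By (\ref{P}), a photon of the first kind has the whole jet in $J$ with probability tending to one. It multiplies the plus component of the jet by $1-\xi$ and leaves its transverse momentum equal to ${\bf q}$. A photon of the second kind has only members of the jet in $J$. It multiplies $k_2$ by $1-\xi$ and leaves the jet momentum unchanged. If $z_1,z_2$ are the products of $1-\xi$ over the two kinds, it follows that
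\[
k_2=z_2(z_1k_1+q),\qquad t+b=t/z_1,\qquad Q^2=tz_2/z_1>0 .
\]
This closes the induction. As $N\to\infty$, the exponential formula for Poisson processes gives the moments (\ref{D}) for each of $z_1,z_2$.

It remains to find the limit of $w$. The mass terms in $abR$ are $O(m^2e^{2|y|})$ and vanish. In $X_1$ the vector $k_2$ tends to the plane of $k_1$ and $q$, so $tx_1^2\to(t+b)^2c_0^2$ and $tx_2^2\to(t-a)^2c_0^2$. By (\ref{R}), ${\cal L}\to c_1^2+c_2^2$, which is $B/t$ at $m=0$. Since $\lambda_b/t\to t/z_1^2$, the quantity $\pi\alpha^2w/\lambda_St^2$ becomes $\sigma_0(z_1S,t)$. The weight is bounded, and the limiting distribution has no atom at $b_{max}$. This proves (\ref{LL}).

\medskip
{\it Acceptance (D).} Put $\Lambda=t+b_{max}+2m^2$, $h_0=h(0)$ and $\bar\gamma=\gamma(t+b_{max})$, and assume $\bar\gamma<1$. For every $N$ the probability of accepting an attempt satisfies
\begin{equation}
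\frac{\E\bar w}{w_{max}}\ge K\,\frac{g_E^2}{g_M^2}\,\frac{1-\bar\gamma}{1+\bar\gamma}
\Bigl(\frac{b_{max}}{67\Lambda}\Bigr)^{\bar\gamma},
\label{eff}
\end{equation}
where $\bar w=0$ for $b>b_{max}$ and
\[
K=\frac{h_0A+(1-h_0)\min(A_E,2A_M)}{\max(A,2A_M)}\ge\frac{h_0}2 .
\]

We first bound the increment (\ref{db}). Let $\Sigma=Q^2+4m^2$. In the rest frame of $k_1+k_2$, let $c,c'$ be the cosines of the polar angles of $\ell$ and $\kappa$. Then $\ell\kappa/\ell^0\kappa^0\le2\min(1,1-cc')\le2(1-cc'\tanh^2Y)$, which can be written as
\[
\tfrac14\Sigma\,(\ell\kappa)\le(\ell k_1)(\kappa k_2)+(\ell k_2)(\kappa k_1).
\]
Hence $P(\ell,\kappa)\,2\ell\kappa\le2d_2(2\kappa k_1)/\Sigma$. For the lepton, likewise, $2\ell k_2\le2d_2(2k_2k_1)/\Sigma$. Since $2k_1(k_1+q)\le\Lambda$, the mean of $2\ell J$ at given $\ell$ is at most $2\Lambda d_2/\Sigma$.

Next, $d_2\le2zd_1+2k_2^-\le2zd_1+2\Sigma$, so $d_2>4\Sigma$ implies $1/d_1\le4z/d_2$. The measure $d^2r$ gives $\pi\,dd_2/z$ on functions of $d_2$. By (\ref{angles}), a trial therefore has
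\[
{\rm Prob}(d_2>x\Sigma)\le\frac{Q^2}{x\Sigma\,Y\tanh Y}\le\frac1x,\qquad x\ge4 .
\]
By this bound and Markov's inequality, each trial can be given independent uniform numbers $\zeta,\zeta'$ such that $2\ell J\le8\Lambda/\zeta\zeta'$. While $b\le b_{max}$ we have $\gamma\le\bar\gamma$, so the trials can be obtained by thinning a Poisson process of intensity $\bar\gamma\,d\xi/\xi$. Summing over all points of that process,
\[
b\le8\Lambda Z,\qquad Z=\sum\frac\xi{(1-\xi)\zeta\zeta'} .
\]

The number of terms of $Z$ larger than $x$ is Poisson distributed with mean
\[
\bar\gamma\,\E\ln\Bigl(1+\frac1{x\zeta\zeta'}\Bigr)\le\bar\gamma\Bigl[2+\ln\Bigl(1+\frac1x\Bigr)\Bigr].
\]
The smaller terms are independent of these and have intensity at most $\bar\gamma\,dx/x$, so their sum has mean at most $\bar\gamma x$. Thus ${\rm Prob}(Z\le x)\ge(1-\bar\gamma)[x/e^2(1+x)]^{\bar\gamma}$. Take $x=ub_{max}/8\Lambda\le\frac18$ and use $9e^2<67$:
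\begin{equation}
{\rm Prob}(b\le ub_{max})\ge(1-\bar\gamma)\Bigl(\frac{ub_{max}}{67\Lambda}\Bigr)^{\bar\gamma},\qquad 0<u\le1 .
\label{Pb}
\end{equation}

Finally, $(2S-t-b)^2h$ is a concave quadratic in $b$ that vanishes at $b_{max}$, and $(2S-t-b)^2(1-h)$ increases with $b$. So (\ref{wbar}) gives
\[
\bar w/w_{max}\ge K(g_E/g_M)^2(1-b/b_{max}).
\]
The mean of $\max(0,1-b/b_{max})$ is the integral of the left side of (\ref{Pb}) over $u$. This proves (\ref{eff}).

As an example, take electrons at $S=7.5$~GeV$^2$ and $t=3$~GeV$^2$, the elastic point of Ref.~\cite{ELR}. Then $h_0=0.864$, $b_{max}=3.06$~GeV$^2$ and $\bar\gamma=0.079$, and (\ref{eff}) exceeds $0.24$. The same Poisson process controls the choice of $N$. Its $j$th point has mean $[\bar\gamma/(1+\bar\gamma)]^j$, so the fractions of all omitted photons have a mean sum below $\bar\gamma^{N+1}$. For $N=7$ this is less than $2\cdot10^{-9}$.

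\section{Simulation at second order}

Now let $N\ge2$ and $G_EG_M\ne0$. We need $U_0$ through two loops, $U_1$ through one loop, and $U_2$ at tree level, all of which are known \cite{MR,BS,McMule}. Two standard facts about them are taken from Refs.~\cite{YFS,FKS,LBK}.
\begin{itemize}
\item[(i)] The products $U_je^{\delta_S}$ are finite, order by order, as $\mu\to0$.
\item[(ii)] At tree level and at one loop, $U_1e^{\delta_S}$ differs from ${\cal E}$ times the elastic $U_0e^{\delta_S}$ by terms of order $1/\omega$, up to logarithms. We use only that the difference is bounded by $C\omega^{-3/2}$ for $b\le b_{max}$.
\end{itemize}

Generate the photons by steps 1 and 2, and draw $\psi$ and $\phi$ uniformly. The same angles are used for all $X_j$. From here on $\E$ and the integrals include the average over them, and $f_j$ is the value of $f$ on $X_j$. Let $\nu_0,\nu_1$ be the rates for emission from $X_0,X_1$, where $d\nu_1$ includes the choice of $J$. Let ${\cal S}_1,{\cal S}_2$ be the factors (\ref{S}) of the first two photons. The total rate for $X_1$ is
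\begin{equation}
I_1=\delta_S+\frac\gamma4-\beta+\gamma\ln z\int_{-Y}^Y\frac{dy}{2Y}\,\rho(0,y)\,[1-P(\ell,\kappa_1)] .
\end{equation}
The last term, an elementary integral, appears because $k^+$ extends only up to $z$ when $\kappa_1$ is not in $J$.

Let $P_*$ be the probability, $P$ or $1-P$, of the choice of $J$ actually made at the second emission. Let $P_*'$ be the same expression evaluated with the momenta after the recoil. Define
\begin{equation}
W_0=U_0e^{I_0},\qquad
W_1=\frac{U_1}{{\cal S}_1}\,e^{I_1+\nu_0(\xi_1)-\nu_1(\xi_1)},\qquad
W_2=\frac{P_*'\,U_2}{P_*\,{\cal S}_1{\cal S}_2}.
\end{equation}
By (i) these do not depend on $\mu$. Writing $W_j^{(l)}$ for the term of order $\alpha^l$, we give the event the weight
\begin{equation}
W_+=\max(W,0),\qquad W=W_2^{(0)}+W_1^{(1)}+W_0^{(2)} .
\label{Wplus}
\end{equation}
Property (E) is the statement that $(\pi\alpha^2/\lambda_St^2)\,\E(W_+f_N)$ is exact through order $\alpha^2$.

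\medskip
{\it Phase space.} Take an ordered pair of photons $(\kappa,\kappa')$, and put $\xi=\kappa^+$ and $\xi'=\kappa'^+/(1-\kappa^+)$. If $\xi>\xi'$, the pair is produced with $\kappa$ emitted first and left out of $J$. If $\xi<\xi'$, it is produced with $\kappa'$ emitted first and included in $J$. In either case the two directions are uniquely determined, so the algorithm covers the space of ordered pairs exactly once. Since the recoil is a Lorentz transformation, (\ref{S}) gives
\[
d\nu_0\,d\nu_1=P_*\,{\cal S}_1{\cal S}_2\,d\Phi_2 .
\]
In both cases $P'_*=P(\kappa,\kappa')$. Because $P(\kappa,\kappa')+P(\kappa',\kappa)=1$, this factor can replace $1/2!$ in (\ref{master}).

The terms $j=0,1,2$ of the sum in (\ref{master}) are therefore
\[
e^{-I_0}W_0f_0,\qquad
\int d\nu_0\,e^{-\nu_0(\xi_1)}e^{-I_1+\nu_1(\xi_1)}W_1f_1,\qquad
\int_{\xi_2<\xi_1}\!\!d\nu_0\,d\nu_1\,W_2f_2 .
\]
Insert $e^{-I_0}=1-\int d\nu_0\,e^{-\nu_0}$ and $e^{-I_1+\nu_1(\xi_1)}=1-\int_{\xi_2<\xi_1}d\nu_1+O(\alpha^2)$. Through order $\alpha^2$ their sum becomes
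\begin{equation}
\E\bigl[(W_1^{(0)}+W_1^{(1)})f_1\bigr]+W_0^{(2)}f_0
+\int_{\xi_2<\xi_1}\!\!d\nu_0\,d\nu_1\,\bigl(W_2^{(0)}f_2-W_1^{(0)}f_1\bigr).
\label{NNLO}
\end{equation}
The estimates below show that each term is infrared finite, so $\mu$ can be set to zero.

\medskip
{\it Integrability.} On $b\le b_{max}$ we have
\[
\frac{d^3k}{k^0\omega^2}\le C\,\frac{d\xi}\xi\,\frac{d^2r}{({\bf r}^2+m^2)^2},
\]
and any positive power of $\omega$ integrates over ${\bf r}$ with this measure to $O(\xi^s)$. Also ${\cal S}={\cal E}+O(\alpha/\omega)$. Apart from $\delta_S$, the exponents in $W_1$ and $W_0$ differ by $O(\alpha\omega_1(1+|\ln\xi_1|))$. With (ii) this gives, for $l=0,1$,
\begin{equation}
\int_{b\le b_{max}}d\nu_0\,\bigl|W_1^{(l)}-W_0^{(l)}\bigr|\,(1+|\ln\xi_1|)=O(\alpha^{l+1}).
\label{int1}
\end{equation}

For two photons consider the six tree graphs. A lepton denominator $D_i$ containing photon $i$ alone is of size $\omega_i$. A denominator $D_{12}$ containing both is at least a constant times $\omega_1+\omega_2$. This is evident on the final leg, and on the initial leg it follows from
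\[
m^2-(k_1-\kappa)^2=(1-z)m^2+z\kappa^-+\boldsymbol\kappa^2\ge2mz(\omega_1+\omega_2),
\qquad \kappa=\kappa_1+\kappa_2 .
\]
By the Dirac equation, the vertex of photon 2 can then be replaced by its eikonal vertex in each graph, with an error $O(1/\omega_1)$. The graphs with both photons on one leg combine through
\[
\frac1{D_1D_{12}}+\frac1{D_2D_{12}}=\frac1{D_1D_2}+O\Bigl(\frac1{\omega_1+\omega_2}\Bigr).
\]
Undoing the recoil changes $k_2$ and $\kappa_1$ by relative amounts $O(\omega_2)$, which again gives an error $O(1/\omega_1)$. So the two-photon current is the eikonal current of photon 2 times the current of $X_1$, up to $O(1/\omega_1)$.

The vectors $\eps_i'$ change by $O(\omega_2^{1/2})$, the square root arising from $\chi$ near $b_{max}$. Furthermore $P_*'/P_*=1+O(\omega_2)$, since $|y|\le Y$ keeps $P_*$ away from zero. Therefore
\[
{\cal S}_1{\cal S}_2\,\bigl|W_2^{(0)}-W_1^{(0)}\bigr|\le C\alpha^2\omega_1^{-2}\omega_2^{-3/2}.
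\]
As $\int_0^1(d\xi_1/\xi_1)\int_0^{\xi_1}\xi_2^{s-1}d\xi_2$ converges, we obtain
\begin{equation}
\int_{\xi_2<\xi_1,\ b\le b_{max}}d\nu_0\,d\nu_1\,\bigl|W_2^{(0)}-W_1^{(0)}\bigr|=O(\alpha^2).
\label{int2}
\end{equation}

\medskip
{\it Passage to the final event.} We show next that $\E(Wf_N)$ differs from (\ref{NNLO}) by $o(\alpha^2)$. Write
\[
W_2^{(0)}f_N-W_1^{(0)}f_1=(W_2^{(0)}-W_1^{(0)})f_N+W_1^{(0)}(f_N-f_1).
\]
The first two photons are distributed as $d\nu_0\,d\nu_1$ times a no-emission probability, which is at most one and tends to one as $\alpha\to0$. The first term on the right is dominated by (\ref{int2}). For the second, note that $W_1^{(0)}d\nu_0\le C\alpha\,d^3k/k^0\omega^2$. At given $\xi_2$, the recoil estimate and the condition on the cuts bound its integral over the first photon by $C\alpha\,\xi_2^s(1+|\ln\xi_2|)$, which is integrable against $d\xi_2/\xi_2$. Finally, $f_N\to f_2$ in probability for almost every $X_2$. By dominated convergence, the expectation of the left side equals the last term of (\ref{NNLO}) up to $o(\alpha^2)$.

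The same bound with $W_1^{(0)}$ replaced by $1$ gives $\E|f_N-f_1|=O(\alpha^2)$, and the argument after (\ref{ET}) gives $\E|f_N-f_0|=O(\alpha)$. Hence $W_0^{(1)}(f_N-f_1)$ and $W_0^{(2)}(f_N-f_0)$ have expectations $O(\alpha^3)$. Put $V=W_1^{(1)}-W_0^{(1)}$. Then $\E[V(f_N-f_1)]=o(\alpha^2)$ by (\ref{int1}) and dominated convergence. This accounts for all terms of (\ref{NNLO}).

\medskip
{\it Positivity.} It remains to show that discarding the negative part of $W$ costs only $o(\alpha^2)$. By (\ref{first}), $W_1^{(0)}=4{\cal H}[R]/R(n)$. The vector $n$ has bounded coordinates $c_i$ in the basis $\eps_i'$, and a non-negative quadratic form obeys $R(n)\le3\sum c_i^2R(\eps_i')$. Since $A_E,A_M>0$, there is a constant $c>0$, independent of $\alpha$, such that
\[
W_1^{(0)}\ge3c\qquad\text{for all }b\le b_{max}.
\]
For small $\alpha$ we have $|W_0^{(1)}+W_0^{(2)}|\le C\alpha<c$. Then $W<0$ requires $|W_2^{(0)}-W_1^{(0)}|>c$ or $|V|>c$. By (\ref{int1}), (\ref{int2}) and Markov's inequality, this has probability $O(\alpha^2)$. Its probability at given $X_1$ tends to zero for almost every $X_1$. Because $W_2^{(0)}\ge0$, the difference $W_+-W$ is at most $C\alpha+|V|$. Thus, on the events that are not discarded,
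\[
\E(W_+-W)\le C\alpha\,{\rm Prob}(W<0)+\int d\nu_0\,|V|\,{\rm Prob}(W<0\,|\,X_1).
\]
The first term is $O(\alpha^3)$, and the second is $o(\alpha^2)$ by (\ref{int1}) and dominated convergence. This proves (E).

\medskip
The results have definite limits. Radiation by the proton, two-photon exchange and real lepton pairs are not included. The bound (\ref{eff}) refers to events at given $t$, before detector cuts. Properties (C) and (D) are proved for the unit-weight algorithm only. For the weight (\ref{Wplus}) we have no upper bound, and the remainder $o(\alpha^2)$ is not shown to be uniform in $m$. An implementation can measure the effect of the truncation at the physical coupling by accumulating $W_+-W$.

To summarize, the leptonic correction to elastic scattering can be simulated without $v_{min}$ and without negative weights. One sequence of emissions gives unit-weight events with exact first order, soft and leading collinear summation and a guaranteed acceptance, and it gives events of non-negative weight that are exact through second order.

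\end{document}
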